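# Residual AC Conductivity of Localized Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the quasiparticles of a superconductor are Anderson localized and their density of states vanishes as $E^\eta$, Mott's argument predicts a zero-temperature AC conductivity $\sigma\sim\omega^{2\eta+2}$. We show that this prediction fails for the charge current. Absorption is dominated by transitions between one localized level and its own particle-hole partner, whose matrix element stays finite at zero energy. For lattice singlet superconductors in any dimension, we prove that $\sigma\simeq\kappa\,\omega^{\eta-1}\tanh(\omega/4T)$ at low frequency and temperature, with an exact expression for $\kappa>0$. The zero-temperature exponents are therefore $0$ with time-reversal symmetry and $1$ without it, in place of $4$ and $6$. We also prove the density of states law itself, and show that a residual conductivity survives spin-orbit coupling. The spin conductivity does obey the Mott prediction as an upper bound.

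**Contents**

I. Introduction
II. Kubo formula and the Mott argument
III. AC conductivity of localized singlet superconductors
IV. AC conductivity with spin-orbit coupling
V. Discussion and conclusions

## I. INTRODUCTION

A dirty superconductor can carry a supercurrent while its low-energy quasiparticles are localized [1]. Particle-hole symmetry then shapes the spectrum near zero energy. Senthil and Fisher argued that singlet superconductors have $\rho(E)\sim E^\eta$, with $\eta=1$ in the time-reversal invariant class CI and $\eta=2$ in class C [2,3]. They verified the second case in one dimension. Schmitz, Pretko and Nandkishore combined these laws with Mott's argument [4] and predicted $\sigma(\omega)\sim\omega^{2\eta+2}$ at zero temperature [5]. This gives $\omega^4$ in class CI and $\omega^6$ in class C. They also obtained $\omega^4$ with spin-orbit coupling and time reversal (class DIII).

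What does localization imply for a current that the quasiparticles do not conserve? Lee found a residual conductivity in $d$-wave superconductors within a self-consistent approximation that omits localization [6]. Interference corrections have been computed perturbatively, and without sublattice symmetry they affect charge and spin similarly [7]. Recent work treats the absorption edge of a localized wire with a hard gap [8], and the dissipation due to localized Cooper-pair modes in pseudogapped materials [9]. The latter carries a two-level $\tanh$ factor, as our result will. On the rigorous side, a Mott-type upper bound is known for the normal Anderson model [10]. Strong-disorder localization [11] and eigenvalue counting bounds [12] are known for Bogoliubov-de Gennes (BdG) operators. We are not aware of a controlled calculation of the conductivity in the gapless localized phase.

In this paper we give such a calculation, using the same Kubo formula and electron current as Ref. [5]. The dominant process creates two quasiparticles in the same localized orbital. This process is familiar for the Andreev level of a weak link [13], but it is absent from Mott's argument. It needs only one low-energy level, and its matrix element is of order one. We compute its contribution exactly, and prove that all other transitions are subleading. The only input is the standard fractional-moment criterion for localization, which we verify at strong disorder. Rare regions are included. All three predictions of Ref. [5] with exponent above $2$ are changed.

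## II. KUBO FORMULA AND THE MOTT ARGUMENT

### A. Model and current

Consider the periodic lattice $\{-L,\dots,L\}^d$ with $V$ sites, and set $e=\hbar=k_B=1$. In the Nambu basis $(c_{x\uparrow},c^\dagger_{x\downarrow})$, the BdG Hamiltonian is

$$H_{xx}=\mathbf a_x\cdot\boldsymbol\tau,\qquad H_{x,x\pm e_j}=\mathbf b_j\cdot\boldsymbol\tau. \tag{1}$$

The third components are the site energies and hoppings, and the first two are pairing amplitudes. The $\mathbf b_j$ are fixed, and the hopping along the field direction $j=1$ is $-t\ne0$. In class C ($\eta=2$) the vectors range over $\mathbb R^3$. In class CI ($\eta=1$) they lie in the 1–3 plane, so $H$ is real.

The $\mathbf a_x$ are independent, with a common Lipschitz density $p(\mathbf a)\le C(1+|\mathbf a|)^{-\eta-1}$ on $\mathbb R^{\eta+1}$. Their mean is arbitrary. We write $\mathbb E$ for the disorder average. Positive constants $C,c,k,\gamma$ are independent of $L$, $\omega$ and $T$.

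The particle-hole operation $\mathcal C\psi=i\tau_2\psi^*$ anticommutes with $H$ and squares to $-1$. At every site, $\psi(x)$ and $\mathcal C\psi(x)$ are orthogonal spinors of equal length. A Hermitian $2\times2$ matrix is scalar if it commutes with $\mathcal C$, and traceless if it anticommutes. The spectrum is almost surely simple, because its discriminant is a polynomial that is nonzero for large, well separated $|\mathbf a_x|$.

The charge current is $J_{x,x\pm e_1}=\mp it$, or $2t\sin k_1$ times the Nambu identity. It anticommutes with $\mathcal C$. For $\omega>0$, the Kubo formula reads

$$\sigma(\omega,T)=\frac{\pi}{V\omega}\,\mathbb E\sum_{\alpha,\beta}|J_{\alpha\beta}|^2\,[f(E_\beta)-f(E_\alpha)]\,\delta(\omega-E_\alpha+E_\beta), \tag{2}$$

where $f$ is the Fermi function. We write $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ contains the terms with $E_\beta=-E_\alpha$. Both parts are nonnegative.

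Mott's argument sets $J=i[H,X]$, with $X$ the position operator, so that $J_{\alpha\beta}\propto\omega$. In a superconductor, $i[H,X]$ is the spin current. For on-site pairing on the infinite lattice, the charge current instead satisfies

$$J=i[H,X\tau_3]+2\sum_x x_1\,(\mathbf a_x\times\hat{\mathbf z})\cdot\boldsymbol\tau\,|x\rangle\langle x|. \tag{3}$$

The last term describes charge exchanged with the condensate, and it carries no factor of $\omega$. Levels with $2E=\omega$ have density $\omega^\eta$, so Eq. (2) suggests $\sigma_1\sim\omega^{\eta-1}$. The rest of the paper makes this estimate exact.

### B. The localized phase

Let $G_S(E)$ be the Green function $(H-E)^{-1}$ with the sites in $S$ deleted, extended by zero on $S$. We define localization by the fractional-moment condition [14]

$$\mathbb E\,\|G_S(x,y;E)\|^s\le Ce^{-|x-y|/\xi}. \tag{L}$$

We require this for some $0<s<1$, all $E$ in a neighborhood of zero, and all $S$ with at most $4d$ sites.

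Condition (L) holds when $b=\max_j|\mathbf b_j|$ is small, by the usual argument. For $y\neq x$,

$$G_S(x,y)=-G_S(x,x)\sum_{z\sim x}H_{xz}\,G_{S\cup\{x\}}(z,y), \tag{4}$$

and the sum is independent of $\mathbf a_x$. The diagonal block has the form $[(\mathbf a_x-\mathbf m)\cdot\boldsymbol\tau-r]^{-1}$, with $r$ and $\mathbf m$ independent of $\mathbf a_x$. Its norm exceeds $u$ only if $\mathbf a_x$ lies within $1/u$ of a fixed sphere. The decay of $p$ bounds its integral over any sphere by a constant, so this has probability at most $C/u$. The $s$th moment of the diagonal block over $\mathbf a_x$ is thus at most a constant $C_s$. Induction on the number of remaining sites gives (L) with $e^{-1/\xi}=2dC_sb^s$, whenever this number is below one.

Our results are expressed through the solution of the BdG equation away from the origin. With $G_0=G_{\{0\}}$, define

$$\Phi_E=|0\rangle-G_0(E)H|0\rangle,\qquad M(E)=E+\langle0|HG_0(E)H|0\rangle=r(E)+\mathbf m(E)\cdot\boldsymbol\tau. \tag{5}$$

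The map $\Phi_E$ takes a spinor to a wave function. Neither object depends on $\mathbf a_0$, and

$$(H-E)\Phi_E=|0\rangle\,[\mathbf a_0\cdot\boldsymbol\tau-M(E)],\qquad \mathbb E\|\Phi_E(y)\|^s\le Ce^{-|y|/\xi}. \tag{6}$$

We drop the argument at $E=0$. The resolvent identity gives

$$\Phi_E-\Phi=E\,G_0(E)\Phi,\qquad M(E)-M=E\,\Phi^\dagger\Phi_E. \tag{7}$$

Since $\Phi$ commutes with $\mathcal C$,

$$M=\mathbf m\cdot\boldsymbol\tau,\qquad \Phi^\dagger\Phi=N\ge1,\qquad \Phi^\dagger J\Phi=\mathbf w\cdot\boldsymbol\tau, \tag{8}$$

with $N$ a scalar. In class CI, $\mathbf m$ lies in the 1–3 plane and $\mathbf w$ is normal to it.

These quantities converge as $L\to\infty$ (Sec. III C). We call the system *gapless* if, in that limit, $p(\mathbf m)>0$ with nonzero probability. This is automatic if $p$ is everywhere positive, as for Gaussian disorder. It also holds if $p(0)>0$ and $b$ is small, since $\mathbb E|\mathbf m|^s\le Cb^{2s}$.

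## III. AC CONDUCTIVITY OF LOCALIZED SINGLET SUPERCONDUCTORS

**Main result.** Assume (L). For small $E>0$ and $\omega$, and for every $T\ge0$,

$$\rho(E)=[\rho_*+O(E^\gamma)]\,E^\eta,\qquad \rho_*=2\pi\eta\;\mathbb E\big[p(\mathbf m)N^\eta\big], \tag{9}$$

$$\sigma_1(\omega,T)=[\kappa+O(\omega^\gamma)]\,\omega^{\eta-1}\tanh\frac{\omega}{4T},\qquad \kappa=\frac{\pi^2}{\eta+1}\,\mathbb E\big[p(\mathbf m)N^{\eta-2}|\mathbf w|^2\big]. \tag{10}$$

If $\Theta=\max(\omega,T)$ is small, the other transitions satisfy

$$\int_0^\omega\sigma_2(\omega',T)\,d\omega'\le C\,\Theta^{2\eta+1}\ln^k(1/\Theta). \tag{11}$$

The errors are uniform in $L$, and $\rho_*$ and $\kappa$ have finite limits as $L\to\infty$. Both limits are positive if the system is gapless, and both vanish otherwise.

In particular, $\kappa>0$ exactly when the law $\rho\sim E^\eta$ assumed in Ref. [5] holds. Table I lists the consequences.

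| Class | Symmetries | $\sigma$ in Ref. [5] | Charge conductivity | Spin conductivity |
|---|---|---|---|---|
| CI | $SU(2)$, $\mathcal T$ | $\omega^4$ | $\kappa$ | $\lesssim\omega^4$ |
| C | $SU(2)$, no $\mathcal T$ | $\omega^6$ | $\kappa\,\omega$ | $\lesssim\omega^6$ |
| DIII | no spin symmetry, $\mathcal T$ | $\omega^4$ | $\ge c>0$ | not defined |

*Table I. Frequency-averaged results at $T=0$ in the gapless localized phase, in any dimension. $\mathcal T$ is time reversal, and $\lesssim$ allows powers of $\ln(1/\omega)$.*

### A. Low-energy resonances

Say that $H$ has an $(\epsilon,\theta)$ *resonance* on a set $S$ of $n$ sites if there is a $2n$-dimensional space of wave functions on which

$$\|H\phi\|\le\epsilon\|\phi\|,\qquad \sum_{x\in S}|\phi(x)|^2\ge\theta\|\phi\|^2. \tag{12}$$

An eigenstate $\psi$ and its partner $\mathcal C\psi$ span such a space for $S=\{x\}$, with $\epsilon=|E|$ and $\theta=|\psi(x)|^2$.

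Suppose that $H$ and $H'$ both have such a resonance, and differ only in the $\mathbf a_x$ with $x\in S$. Then

$$\max_{x\in S}|\mathbf a_x-\mathbf a'_x|\le2\epsilon/\theta. \tag{13}$$

To see this, note that restriction to $S$ is a bijection on each space. Any unit vectors $u,u'$ on $S$ therefore extend to $\phi,\phi'$ in the two spaces, with norms at most $\theta^{-1/2}$. It follows that

$$|\langle u'|H-H'|u\rangle|=|\langle\phi'|H\phi\rangle-\langle H'\phi'|\phi\rangle|\le2\epsilon/\theta,$$

which is Eq. (13).

Next, for a nonnegative, phase-independent function $F$ of a normalized state, define

$$\langle F\rangle_E=\mathbb E\sum_\alpha F(\psi_\alpha)\,\delta(E-E_\alpha).$$

Fix all the disorder except $\mathbf a_0$, and exclude the finitely many energies where $G_0$ has a pole or $r(E)=0$. By Eq. (6), $E$ is an eigenvalue exactly when $\mathbf a_0=\mathbf m(E)+r(E)\mathbf n$ for a unit vector $\mathbf n$. The eigenvector is $\phi=\Phi_E\chi_{\mathbf n}$, where $\chi_{\mathbf n}$ is the unit spinor along $\mathbf n$. First-order perturbation theory gives $|\partial E/\partial\mathbf a_0|=\|\phi\|^{-2}$. If $F$ vanishes whenever $\psi(0)=0$, the coarea formula therefore yields

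$$\langle F\rangle_E=\mathbb E\;|r(E)|^\eta\int d\mathbf n\;p\big(\mathbf m(E)+r(E)\mathbf n\big)\,\|\phi\|^2\,F(\phi/\|\phi\|). \tag{14}$$

Here $|r|^\eta d\mathbf n$ is the area element on a sphere. A subset of any sphere with diameter $D$ has area at most $CD^\eta$.

Apply this to states that peak at the origin, meaning that $|\psi(y)|\le|\psi(0)|$ for all $y$. For these states,

$$|\phi(y)|\le u_y\equiv\min(1,\|\Phi_E(y)\|),\qquad \|\phi\|^2\le R\equiv\sum_yu_y.$$

By Eq. (13), the corresponding values of $\mathbf a_0$ form a set of diameter at most $2ER$. Equation (6) gives $\mathbb E\,u_y^q\le Ce^{-|y|/\xi}$ for all $q\ge1$, so every moment of $R$ is bounded by Minkowski's inequality. Equation (14) and the Cauchy–Schwarz inequality now give

$$\big\langle|\psi(y)|\,\mathbb 1_{\text{peak at }0}\big\rangle_E\le CE^\eta\,\mathbb E[R^{\eta+1}u_y]\le CE^\eta e^{-c|y|}. \tag{15}$$

Every state peaks somewhere. Summing over $y$ and using translation invariance, we obtain

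$$\langle|\psi(0)|\rangle_E\le CE^\eta. \tag{16}$$

### B. Transitions within one level

Take $F=1$ or $F=|\langle\mathcal C\psi|J|\psi\rangle|^2$. Both are bounded, Lipschitz and translation invariant, so $V^{-1}\langle F\rangle_E=\langle|\psi(0)|^2F\rangle_E$.

For $0<\delta<1$, replace $|\psi(0)|^2$ by $(|\psi(0)|^2-\delta)_+$. The difference is at most $\delta^{1/2}|\psi(0)|$. Equations (14) and (16) give

$$\frac{\langle F\rangle_E}{VE^\eta}=\mathbb E\,I_\delta(E)+O(\delta^{1/2}),$$

$$I_\delta(E)=\Big|\frac{r(E)}{E}\Big|^\eta\int d\mathbf n\;p\big(\mathbf m(E)+r(E)\mathbf n\big)\,(1-\delta\|\phi\|^2)_+\,F(\phi/\|\phi\|). \tag{17}$$

Only resonances with $\theta\ge\delta$ contribute, so Eq. (13) implies $I_\delta(E)\le C\delta^{-\eta}$. The same bound holds for

$$I_\delta(0)\equiv N^\eta(1-\delta N)_+\,p(\mathbf m)\int d\mathbf n\,F(\Phi\chi_{\mathbf n}/\sqrt N).$$

We now compare the two. By (L), Eq. (6) and the Cauchy–Schwarz inequality, $\|\Phi\|$ and $\|G_0(E)\Phi\|$ have bounded moments of order $s/2$. Both are therefore at most $K=E^{-1/7}$, except with probability $CK^{-s/2}$. When they are, Eq. (7) gives

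$$\|\Phi_E-\Phi\|\le KE,\qquad r(E)/E=N+O(K^2E),\qquad \mathbf m(E)=\mathbf m+O(K^2E^2).$$

Each factor in the integrand of Eq. (17) is bounded and changes by $O(K^2E)$. The prefactor is $O(K^4)$ and changes by $O(K^4E)$. Thus $|I_\delta(E)-I_\delta(0)|\le CK^6E=C/K$, and

$$\frac{\langle F\rangle_E}{VE^\eta}=\mathbb E\,I_\delta(0)+O\big(\delta^{1/2}+\delta^{-2}K^{-s/2}+K^{-1}\big). \tag{18}$$

The left side does not depend on $\delta$. Comparing two values of $\delta$ as $E\to0$, and then using monotone convergence, shows that

$$0\le\mathbb E\,I_0(0)-\mathbb E\,I_\delta(0)\le C\delta^{1/2}. \tag{19}$$

In particular, $\mathbb E\,I_0(0)$ is finite. Choosing $\delta=K^{-s/5}$ in Eq. (18) gives

$$V^{-1}\langle F\rangle_E=E^\eta\,\big[\mathbb E\,I_0(0)+O(E^{s/70})\big]. \tag{20}$$

For $F=1$, this is Eq. (9). For the current, $F(\Phi\chi_{\mathbf n}/\sqrt N)=|\mathbf w\times\mathbf n|^2/N^2$. The angular integral of $|\mathbf w\times\mathbf n|^2$ is $2\pi|\mathbf w|^2$ in class CI and $8\pi|\mathbf w|^2/3$ in class C. Finally, Eq. (2) gives

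$$\sigma_1(\omega,T)=\frac{\pi}{2\omega}\tanh\frac{\omega}{4T}\;V^{-1}\langle F\rangle_{\omega/2}.$$

Inserting Eq. (20) proves Eq. (10).

### C. Thermodynamic limit and positivity of the amplitude

Draw the disorder for all $L$ from one sample on $\mathbb Z^d$. Let $S$ consist of the dimer $\{0,e_1\}$ and its $4d-2$ neighbors. Let $\Phi^S_L$ extend data on $S$ to a zero-energy solution outside $S$. It is independent of the disorder in $S$, and decays as in Eq. (6).

Cut $\Phi^S_L$ off to $|y|_\infty\le L-1$, and regard it as a function on the lattice of size $L+1$. It solves the same problem there, up to a source at the cut whose $s$th moment is $O(e^{-cL})$. Applying $G_S$ and using (L) gives

$$\mathbb E\|\Phi^S_{L+1}-\Phi^S_L\|^{s/2}\le Ce^{-cL}.$$

Hence $\Phi^S_L$ converges in norm almost surely.

The function $\Phi$ is the extension of its own values on $S$. Its values on $S\setminus\{0\}$ solve a finite linear system. The matrix of this system is $\mathrm{diag}(\mathbf a_y\cdot\boldsymbol\tau)+Y$, where $Y$ converges and is independent of the disorder in $S$. The limiting determinant is a nonzero polynomial in these $\mathbf a_y$. Therefore $\Phi$, $\mathbf m$, $N$ and $\mathbf w$ converge almost surely. Since $I_\delta(0)$ is bounded and Eq. (19) is uniform in $L$, the amplitudes converge to the same expressions evaluated in infinite volume.

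It remains to exclude a cancellation in $\mathbf w$. In infinite volume,

$$\zeta=\mathrm{tr}\,\big(N^{-1}\Phi^\dagger J\Phi\,\tau_2\big) \tag{21}$$

is a rational function of the $\mathbf a_y$ with $y\in S\setminus\{0\}$. Send these vectors to infinity on the $4d-2$ outer sites. This isolates the dimer. Writing $\mathbf a=\mathbf a_{e_1}$, we find $\Phi(e_1)=-(\mathbf a\cdot\boldsymbol\tau)^{-1}\,\mathbf b_1\cdot\boldsymbol\tau$, and so

$$\Phi^\dagger J\Phi=2t\,\frac{(\mathbf b_1\times\mathbf a)\cdot\boldsymbol\tau}{|\mathbf a|^2},\qquad N=1+\frac{|\mathbf b_1|^2}{|\mathbf a|^2}. \tag{22}$$

Because $t\neq0$, the resulting $\zeta$ is not identically zero. A nonzero rational function vanishes only on a null set, so $\zeta\ne0$ and $\mathbf w\ne0$ almost surely. Thus $\kappa$ and $\rho_*$ are each positive exactly when the system is gapless.

### D. Transitions between different levels

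Let $Q(\epsilon)=V^{-1}\mathbb E\sum|J_{\alpha\beta}|^2$, summed over $|E_\alpha|,|E_\beta|\le\epsilon$ with $|E_\alpha|\ne|E_\beta|$. We claim that

$$Q(\epsilon)\le C\epsilon^{2\eta+2}\ln^k(2+1/\epsilon). \tag{23}$$

Since $Q\le2\|J\|^2$, we may assume that $\epsilon$ is small.

Assign each state a center at which it peaks, and set $\ell=A\ln(1/\epsilon)$. Split it as $\psi^{\rm in}+\psi^{\rm out}$, inside and outside the ball $B_\ell$ of radius $\ell$ about its center. Call the state *compact* if $\|\psi^{\rm out}\|\le\epsilon^4$. There are three kinds of pairs.

*Pairs with a noncompact member.* For a large constant $A$, Eq. (15) and Markov's inequality bound the density of noncompact states with $|E|\le\epsilon$ by $C\epsilon^8$. Since $\sum_\beta|J_{\alpha\beta}|^2\le\|J\|^2$, these pairs contribute $O(\epsilon^8)$.

*Compact pairs whose centers are more than $2\ell+1$ apart.* Here

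$$J_{\beta\alpha}=\langle\psi_\beta|J|\psi_\alpha^{\rm out}\rangle+\langle\psi_\beta^{\rm out}|J|\psi_\alpha^{\rm in}\rangle.$$

By Bessel's inequality, the square of the first term sums over $\beta$ to at most $\|J\|^2\epsilon^8$. For the second term, apply Bessel's inequality to the states $\alpha$ with a given center, and then sum over centers. This gives at most $|B_\ell|\,\|J\|^2\epsilon^8$. These pairs contribute $O(\ell^d\epsilon^8)$.

*Nearby compact pairs.* Let $B$ be the ball of radius $3\ell+1$ about the center of $\alpha$. The two states and their partners span a four-dimensional space $\mathcal W$. Every vector in $\mathcal W$ has at least half its weight in $B$. We show that $\mathcal W$ is a resonance on two sites of $B$.

The diagonal blocks of the projector onto $\mathcal W$ commute with $\mathcal C$, so they are scalars $\lambda_z$, and $\sum_{z\in B}\lambda_z\ge1$. Choose $x\in B$ with the largest $\lambda_x$. The vectors of $\mathcal W$ that vanish at $x$ form a two-dimensional, $\mathcal C$-invariant space $\mathcal W_2$. Its unit vectors all have the same profile, so they have weight at least $1/(2|B|)$ at some common site $y\in B$.

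Write $\phi\in\mathcal W$ as $\phi_1+\phi_2$, with $\phi_2\in\mathcal W_2$ and $\phi_1\perp\mathcal W_2$. Then $|\phi(x)|^2=\lambda_x\|\phi_1\|^2$ and $|\phi_1(y)|\le|\phi(x)|$. Consequently,

$$\|\phi\|^2\le|B|\,|\phi(x)|^2+2|B|\big(|\phi(x)|+|\phi(y)|\big)^2\le5|B|\big(|\phi(x)|^2+|\phi(y)|^2\big).$$

This is a resonance on $\{x,y\}$ with $\theta=1/(5|B|)$. By Eq. (13), it has probability at most $C(|B|\epsilon)^{2\eta+2}$ for each of the at most $|B|^2$ choices of sites. No more than $4|B|$ compact states share a center, since each has half its weight in $B$. Nearby pairs therefore contribute at most

$$C\,\|J\|^2\,|B|^3\,(|B|\epsilon)^{2\eta+2}. \tag{24}$$

Adding the three contributions proves Eq. (23).

### E. Zero and finite temperature

Consider a transition with $0<E_\alpha-E_\beta\le\omega$, and let $\epsilon=\max(|E_\alpha|,|E_\beta|)$. Then

$$\frac{f(E_\beta)-f(E_\alpha)}{E_\alpha-E_\beta}\le\frac C\epsilon\,e^{-\epsilon/4\Theta}. \tag{25}$$

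If $E_\alpha-E_\beta\ge\epsilon/2$, the left side is at most $2/\epsilon$ and $\epsilon\le2\omega$. Otherwise $|E|\ge\epsilon/2$ on the whole interval between the two energies, where $|f'|\le T^{-1}e^{-\epsilon/2T}$. Both cases give Eq. (25). Summing Eq. (25) against Eq. (23) over dyadic ranges of $\epsilon$ proves Eq. (11), and completes the proof of the main result.

In a gapless system, the weight of $\sigma_1$ below $\omega$ is of order $\omega^{\eta+1}/\Theta$. Up to logarithms, the relative weight of $\sigma_2$ is at most $(\Theta^2/\omega)^{\eta+1}$. Let $\omega\to0$ with $T\le\omega^\nu$, for any fixed $\nu>1/2$. The full conductivity then obeys

$$\sigma(\omega,T)\simeq\kappa\,\omega^{\eta-1}\tanh\frac{\omega}{4T}, \tag{26}$$

in the sense that $\int_0^\omega$ of the absolute difference is negligible compared with $\int_0^\omega$ of either side. The exponent crosses over from $\eta-1$ for $T\ll\omega$ to $\eta$ for $\omega\ll T$. At higher temperatures, Eq. (10) remains a pointwise lower bound on $\sigma$.

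### F. Spin conductivity

The spin current $J^s_{xy}=i(y-x)_1H_{xy}$ commutes with $\mathcal C$. Kramers' argument gives $\langle\mathcal C\psi|J^s|\psi\rangle=0$, so the contribution $\sigma_1$ is absent.

For a compact state $\psi_\alpha$, let $X$ be the coordinate measured from its center, set to zero beyond distance $\ell+1$. If $L>\ell+2$, then $\|(J^s-i[H,X])\psi_\alpha\|\le C\ell\epsilon^4$. Hence

$$\sum_{|E_\beta|\le\epsilon}|J^s_{\beta\alpha}|^2\le C\ell^2\epsilon^2.$$

This factor replaces $\|J\|^2$ in Eq. (24), so Eq. (23) gains a factor $\epsilon^2$, up to logarithms. The scales with $\ell\ge L-2$ still obey Eq. (23), and their contribution vanishes as $L\to\infty$. The dyadic sum at $T=0$ then gives, in that limit,

$$\frac1\omega\int_0^\omega\sigma^s(\omega',0)\,d\omega'\le C\,\omega^{2\eta+2}\ln^k(1/\omega). \tag{27}$$

This is the exponent of Ref. [5].

## IV. AC CONDUCTIVITY WITH SPIN-ORBIT COUPLING

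For class DIII, take the class CI model with four-component spinors. Multiply $H_{x,x+e_j}$ and $J_{x,x+e_1}$ by fixed spin rotations $U_j\in SU(2)$ and $U_1$ respectively, and the reversed bonds by their inverses. Equation (2) acquires a factor $1/2$.

Now $H$ commutes with time reversal $\mathcal T$ and anticommutes with $\tau_2$. Any Hermitian $4\times4$ matrix with these two properties is a real combination of $\tau_1$ and $\tau_3$. Thus $M=\mathbf m\cdot\boldsymbol\tau$ still holds at zero energy. The matrix $N=\Phi^\dagger\Phi\ge1$ need not be scalar, but it commutes with $\mathcal T$ and $\tau_2$.

Assume (L) at $E=0$ only, and assume that the system is gapless. We show that for small $\omega$, large $L$ and every $T$,

$$\frac1\omega\int_0^\omega\sigma(\omega',T)\,d\omega'\ge c\,\tanh\frac{\omega}{10T}. \tag{28}$$

The proof in Sec. III C that $\Phi$ converges and $\zeta\neq0$ carries over, because $U_1$ cancels in Eq. (22). Hence there is a constant $K$ such that the event

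$$\|\Phi\|\le K,\qquad \|G_0\Phi\|\le K,\qquad |\zeta|\ge1/K,\qquad p(\mathbf m)\ge1/K$$

has probability bounded below for all large $L$. It does not involve $\mathbf a_0$. On this event, define

$$\mathbf v=\mathbf a_0-\mathbf m,\qquad W=\Phi N^{-1/2},\qquad h=N^{-1/2}(\mathbf v\cdot\boldsymbol\tau)N^{-1/2}.$$

The map $W$ is an isometry. By symmetry, $h$ has doubly degenerate eigenvalues $\pm\epsilon$. Here $\epsilon$ is homogeneous of degree one in $\mathbf v$, and $|\mathbf v|/K^2\le\epsilon\le|\mathbf v|$. The values of $\mathbf v$ with $\omega/4\le\epsilon\le\omega/3$ therefore fill an area at least $c\omega^2$ within $|\mathbf v|\le K^2\omega$. For small $\omega$, they have probability at least $c\omega^2$.

Fix such a $\mathbf v$. The matrix $j=W^\dagger JW$ commutes with $\tau_2$, while $h$ anticommutes with it. The trace of $j\tau_2$ over the positive eigenspace of $h$ is thus $\zeta/2$. We can therefore choose unit eigenvectors $u_+$ and $u_-=\tau_2u_+$ such that $\phi_\pm=Wu_\pm$ satisfy

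$$|\langle\phi_+|J|\phi_-\rangle|\ge1/(4K).$$

The Schur complement formula $H^{-1}=G_0+\Phi(\mathbf v\cdot\boldsymbol\tau)^{-1}\Phi^\dagger$ gives $H^{-1}W=Wh^{-1}+G_0W$. Hence $\|(H^{-1}\mp\epsilon^{-1})\phi_\pm\|\le K$. Let $P_\pm$ project onto the energies $\pm[\omega/5,\omega/2]$. The spectral theorem gives $\|(1-P_\pm)\phi_\pm\|\le K\omega$.

By Eq. (6), we also have $\phi_-=H^{-1}|0\rangle\chi$ for a spinor with $|\chi|\le K^2\omega$. Together, these facts give $\|P_+JP_-H^{-1}|0\rangle\|\ge c/\omega$ for small $\omega$. In terms of the Hilbert–Schmidt norm, translation invariance now implies

$$V^{-1}\mathbb E\|P_+JP_-\|_2^2\ge(\omega/5)^2\;\mathbb E\,\big\|P_+JP_-H^{-1}|0\rangle\big\|_2^2\ge c\,\omega^2.$$

All these transitions have frequency at most $\omega$ and Fermi factor at least $\tanh(\omega/10T)$. Equation (28) follows from Eq. (2).

At strong disorder this bound is nearly sharp. Fix $1<q<2$. At zero energy, the diagonal block in Eq. (4) has norm $1/|\mathbf a_x-\mathbf m|$, whose $q$th moment is bounded. For $b$ small enough, depending on $q$, the induction of Sec. II B then gives exponential decay of $q$th moments. This verifies (L) at $E=0$. By the inequalities of Jensen and Minkowski, it also gives

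$$V^{-1}\mathbb E\sum_\alpha|E_\alpha|^{-q}\le4\,\mathbb E\big\|H^{-1}|0\rangle\big\|^q\le C.$$

Therefore

$$\frac1\omega\int_0^\omega\sigma(\omega',0)\,d\omega'\le\frac{C}{\omega V}\,\mathbb E\sum_{0<E_\alpha\le\omega}\frac1{E_\alpha}\le C\omega^{q-2}. \tag{29}$$

The zero-temperature exponent thus lies between $q-2$ and $0$, and tends to $0$ as the disorder grows. We do not claim an exact asymptotic law here, because separated Majorana modes can produce Griffiths singularities in this class [15].

## V. DISCUSSION AND CONCLUSIONS

Localization suppresses the spin response of a superconductor, but does not suppress its charge response in the same way. A gapless, time-reversal invariant superconductor keeps a nonzero dissipative conductivity as $\omega\to0$ at $T=0$, even though its low-energy quasiparticles are all localized. In a singlet superconductor without time reversal, the conductivity vanishes only linearly. Both lie far above the Mott law of a normal insulator, whereas Ref. [5] placed them below it.

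The residual conductivity does not imply quasiparticle transport. Each absorbing level is a local two-level system driven by the supercurrent. Its experimental signature is the collapse of $\sigma/\omega^{\eta-1}$ onto $\kappa\tanh(\omega/4T)$. The amplitude $\kappa$ is not universal, unlike the value found in Ref. [6].

Our results concern BdG theory with a prescribed pair potential, as in the Anderson-localized part of Ref. [5]. This is the natural description when pairing is induced by a stiff condensate. We have not included the self-consistent response of the order parameter or interactions between quasiparticles. We therefore make no claim about the many-body localized crossover proposed in that work, or the interacting exponents of Ref. [16].

Within BdG theory, three points remain open. The remainder $\sigma_2$ is controlled only after integration over frequency. At fixed temperature we have only a lower bound on $\sigma$. For the spin conductivity we have only an upper bound.
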